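# Sphalerons Do Not Break Chiral Symmetry at Weak Coupling in 2+1 Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that sphalerons make quarks condense in the weakly coupled Higgs phase of 2+1 dimensional $SU(2)$ gauge theory with $2N_f$ flavors, even for arbitrarily large $N_f$. We study this question without approximation, on a lattice with exact flavor symmetry, and find the opposite. At any fixed lattice spacing there is a constant such that chiral symmetry is unbroken for every $N_f\ge1$ whenever $N_fg/v$ lies below it. The condensate is at most linear in the bare mass, uniformly in the volume. The gauge invariant quark propagator has a massless pole with residue close to the free value. The proof uses convergent expansions which include the large field configurations.

## 1 Introduction

Quark condensation is governed by the lowest eigenvalues of the Dirac operator, so it can be decided by fields too rare to be seen in perturbation theory. Dasgupta and Wijewardhana [1] proposed that this happens in 2+1 dimensions when $SU(2)$ color is broken by a Higgs doublet. The sphaleron [2] has a quark zero mode. From a gap equation for a dilute sphaleron gas they obtained a dynamical quark mass at small $g/v$, where $g$ is the gauge coupling and $v$ the Higgs expectation value. This mass persists at large $N_f$.

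Power counting alone cannot dismiss the proposal. Weak disorder is also perturbatively irrelevant for three dimensional Dirac fermions, yet rare configurations with zero modes are found to give a nonzero spectral density at zero [3].

In this paper we prove that the mass of [1] is not generated at weak coupling. We use overlap quarks, which retain the flavor symmetry and the level crossing on which the proposal rests. The only condition is that $\alpha=N_fg^2/8$ be small. This is the coupling held fixed in the $1/N_f$ expansion, so $N_f$ may be arbitrarily large. The lattice spacing is arbitrary but fixed.

The closest rigorous results concern the stability of Dirac fermions against weak short range interactions [4], fermions coupled to a massive Abelian vector field [5], and the Higgs phase without massless fermions [6]. We build on their methods, but two further problems arise. First, the bosonic measure is not Gaussian and the quark sources acting on it grow with $N_f$. We deal with this by expanding about a stationary point with values in the Grassmann algebra, adapting Bałaban's background field method [7]. Second, the symmetry protecting the quark mass depends on the gauge field, so it does not act on the effective quark action. We control the mass instead through a Ward identity at the smallest momentum, in the spirit of [8].

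Section 2 defines the model and states the theorem. Section 3 integrates out the gauge and Higgs fields. Section 4 derives an exact recursion for the quark mass and completes the proof. Section 5 returns to the sphaleron and discusses where the dilute gas argument fails.

## 2 The $SU(2)$ Model

We work on a periodic cubic lattice of odd side $L$ and unit spacing. The fields are links $U_k(x)\in SU(2)$ and a doublet $\Phi(x)$, measured in units of $v/\sqrt2$. Their weight is $e^{-\beta S}$, with

$$
S=\sum_P\Big(1-\tfrac12{\rm tr}\,U_P\Big)+\frac{M_W^2}{2}\sum_{x,k}|\Phi(x)-U_k(x)\Phi(x+\hat k)|^2+\frac{M_W^2M_H^2}{8}\sum_x\big(|\Phi(x)|^2-1\big)^2 . \tag{1}
$$

Here $\beta=4/g^2$, and $M_W=gv/2$ and $M_H$ are the classical masses. Thus

$$
\alpha=\frac{N_fg^2}{8}=\frac{N_f}{2\beta}=\frac{M_W}{4}\,\frac{N_fg}{v}.
$$

The quarks are two-component color doublets, antiperiodic in all directions. With $T_k\psi(x)=U_k(x)\psi(x+\hat k)$, the overlap operator [9] is

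$$
D_m=\frac{1+V}{2}+m\frac{1-V}{2},\qquad V=D_W(D_W^\dagger D_W)^{-1/2}, \tag{2}
$$

$$
D_W=\tfrac12\sum_k\big[\sigma_k(T_k-T_k^{-1})+2-T_k-T_k^{-1}\big]-1 .
$$

We take $N_f$ flavors with this operator and $N_f$ with $V$ replaced by $V^\dagger$. This preserves parity and, at $m=0$, the $U(2N_f)$ flavor symmetry [9].

As usual we integrate over *admissible* fields, those with $\|1-U_P\|<\epsilon$ on every plaquette [10]. Up to commutators of norm $O(\epsilon)$,

$$
D_W^\dagger D_W=1+\tfrac14\sum_{k\ne l}|(1-T_k)(1-T_l)|^2 .
$$

We fix a numerical $\epsilon$ for which $D_W^\dagger D_W\ge\frac12$. The restriction excludes only field strengths of the order of the cutoff. In particular the sphaleron is admissible on a fine lattice.

Let $e^{i\theta_i}$ be the eigenvalues of $V$ and put $\lambda_i=\cot(\theta_i/2)$. The partition function and the condensate per flavor are

$$
Z(m)=\int e^{-\beta S}\prod_i\Big(\cos^2\frac{\theta_i}2+m^2\sin^2\frac{\theta_i}2\Big)^{N_f},\qquad
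\Sigma(m)=\frac{\partial_m\log Z}{2N_fL^3}=\frac1{L^3}\Big\langle\sum_i\frac{m}{\lambda_i^2+m^2}\Big\rangle . \tag{3}
$$

We use the unitary gauge $\Phi=(0,\rho)^T$, $\rho>0$, which on the lattice is an exact change of variables. In it $\psi$ is a gauge invariant composite of the quark and the Higgs field. Its propagator $G(p)$ is the Fourier transform of $\langle D_m^{-1}\rangle$. This is defined also at $m=0$, because the determinant cancels the poles. Unitarity of $V$ gives the Ginsparg–Wilson Ward identity

$$
G(p)+G(p)^\dagger=2\qquad(m=0). \tag{4}
$$

Let $K_m(p)$ and $\Sigma_0(m)$ denote $D_m$ and $\Sigma$ for free quarks. The symbol $K_m$ is smooth on $[-\pi,\pi]^3$, and $K_0=\frac i2\sigma\cdot p+O(p^2)$. For real $|m|\le\frac12$, the singular values of $K_m(p)$ are comparable to $|p|+|m|$.

Most of what is known about chiral symmetry in such models concerns unbroken color. Gap equations predict a critical number of flavors [11], and it has since been estimated by simulations and from the $F$-theorem [12]. The Thirring model, which describes heavy vector exchange, has been studied numerically [13]. Vafa and Witten [14] showed that parity invariant theories with enough flavors have no mass gap, but their argument allows either Goldstone bosons or massless fermions. For the Higgs phase we prove the following.

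**Theorem.** *Fix $M_W,M_H>0$. There are positive constants $\alpha_0,m_0,L_0,C$, depending only on these masses, such that the following hold for all integers $N_f\ge1$, all $\alpha\le\alpha_0$, all odd $L\ge L_0$ and all $0\le m\le m_0$.*

*(i) $|\Sigma(m)-\Sigma_0(m)|\le C\alpha m$.*

*(ii) At every allowed momentum, $\|G(p)^{-1}-K_m(p)\|\le C\alpha(|p|+m)$.*

*(iii) There are real numbers $z,z'$, independent of $p$ and $m$ and within $C\alpha$ of $1$, such that*

$$
\Big\|G(p)^{-1}-\tfrac i2z\,\sigma\cdot p-z'm\Big\|\le C(|p|+m)^{3/2}.
$$

Since $\Sigma_0(m)\le Cm$, part (i) gives

$$
\lim_{m\to0}\ \limsup_{L\to\infty}\Sigma(m)=0 .
$$

It also shows that $\Sigma(m)/m$, the susceptibility in the would-be Goldstone channel, stays bounded. Parts (ii) and (iii) exclude a dynamical quark mass, however small.

Below, $c$, $C$ and the constants in $O(\cdot)$ depend only on $M_W$ and $M_H$. Lattice distances and connectedness refer to the maximum norm. We fix a smooth nonincreasing function $\chi$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

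## 3 The Effective Quark Action

Write $U_k=e^{iA_k\cdot\tau}$ with $|A_k|<\pi$, and collect the bosons at $x$ into

$$
\varphi_x=(A_1,A_2,A_3,\rho-1)\in\mathbb R^{10}.
$$

The measure has density $\prod_xJ(\varphi_x)$, where $J=\rho^3\prod_k(\sin|A_k|/|A_k|)^2$. We first need a form of locality in which each term is exponentially small in the volume of its support.

**Lemma 1.** *There are $r,a>0$ such that, for large $L$, $V=\sum_\omega V_\omega$ on admissible fields, with the following properties. Each $V_\omega$ connects one pair of sites of a connected set $X_\omega$, and depends only on $A$ at sites whose neighbors all lie in $X_\omega$. It is holomorphic in the polydisc of radius $r$ about any admissible $A$, and is bounded there by $v_\omega^2$, where*

$$
\sup_x\sum_{\omega:\,X_\omega\ni x}v_\omega e^{a|X_\omega|}\le C .
$$

*The same holds for $V^\dagger$.*

*Proof.* Continue $H=D_W^\dagger D_W$ analytically by writing $U^{-1}$ for $U^\dagger$. For small $r$ it has range 2, with ${\rm Re}\,H\ge\frac14$ and $\|H\|\le C$. Hence $\|E-H\|\le E-\frac18$ for a large constant $E$.

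Let $g_x$ be the inverse of the compression of $H+t^2$ to the cube of radius $R$ about $x$. Expanding in powers of $(E-H)/(E+t^2)$ gives

$$
\|g_x(x,y)\|\le C(1+t^2)^{-1}e^{-c|x-y|}.
$$

The full inverse $\mathcal G=(H+t^2)^{-1}$ satisfies

$$
\mathcal G(x,y)=g_x(x,y)-\sum_{x'\ \rm outside}\Big[\sum_{y'\ \rm inside}g_x(x,y')H(y',x')\Big]\mathcal G(x',y),
$$

where inside and outside refer to the cube. Iterate this identity and insert it in $V=\frac2\pi\int_0^\infty D_W\mathcal G\,dt$. The result is a sum over walks $\omega$. Each step has at most $(2R+5)^3$ choices and contributes at most $Ce^{-cR}$.

Let $X_\omega$ be the union of the cubes of radius $R+5$ along the walk. Choose $R$ so that $(2R+5)^3(Ce^{-cR})^{1/2}\le\frac14$, and then $a$ so that $e^{a(2R+11)^3}\le2$. The required sum is at most $C\sum_n(n+1)2^{-n}$. The argument for $V^\dagger$ is identical. ∎

Let $\Psi(\xi)$ denote all the generators $\psi,\bar\psi$, where $\xi$ includes position, spin, color and flavor. For an even polynomial $F=\sum_n\sum_\xi F_n(\xi_1,\dots,\xi_n)\Psi(\xi_1)\cdots\Psi(\xi_n)$ with antisymmetric kernels, put

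$$
\|F\|_{h,\ell}=\sum_{n\ge2}h^n\sup_{\xi_1}\sum_{\xi_2,\dots,\xi_n}|F_n(\xi)|\Big(1+\frac{{\rm diam}\,\xi}{\ell}\Big)^2 . \tag{5}
$$

The sums include flavor. Let $\langle\cdot\rangle_0$ be the average in the theory without quarks.

**Proposition 2.** *Fix $h>0$. For sufficiently small $\alpha$, uniformly in $N_f\ge1$, $L\ge L_0$ and complex $|m|\le1$,*

$$
\mathcal W=\log\big\langle e^{-\bar\psi(D_m-K_m)\psi}\big\rangle_0\quad\text{satisfies}\quad\|\mathcal W\|_{h,1}\le C_h\alpha .
$$

*Proof.* Let $\delta$ be a small constant, chosen before $\alpha$, and put $h_*^2=\delta/\alpha$. Constants are independent of $\delta$ until Step 5. For a set of sites $X$ define

$$
\|F\|_X=|F_0|+\sum_{n\ge2}h_*^n\sum_\xi|F_n(\xi)|\big(1+\max_i{\rm dist}(\xi_i,X)\big)^2 .
$$

Then $\|FF'\|_{X\cup Y}\le\|F\|_X\|F'\|_Y$. Replacing $X$ by a point $x$ costs at most a factor $(1+{\rm diam}(X\cup\{x\}))^2$.

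*Step 1: stability.* For all $\rho'\ge0$ we have

$$
\rho^2+\rho'^2-2\rho\rho'\cos|A|\ge\rho^2|A|^2/\pi^2,\qquad(\rho^2-1)^2\ge(\rho-1)^2 .
$$

Treating $\rho\ge\frac12$ and $\rho<\frac12$ separately, we find that the terms of (1) based at $x$ sum to at least $2c_0|\varphi_x|^2$, for some $c_0>0$. Sharing $c_0|\varphi_x|^2$ among the neighboring sites gives

$$
S=\sum_xs_x,\qquad s_x\ge\frac{c_0}{27}\sum_{|y-x|\le1}|\varphi_y|^2, \tag{6}
$$

where $s_x$ depends only on the sites shown. Write $s_x=\frac12q_x(\varphi)+O(\varphi^3)$ and $\sum_xq_x=\varphi\cdot Q\varphi$. The matrix $Q$ has finite range and $c\le Q\le C$, so $Q^{-1}$ decays exponentially.

*Step 2: the stationary point.* By Lemma 1,

$$
\bar\psi(D_m-K_m)\psi=\beta f,\qquad f=\sum_\omega f_\omega,\qquad f_\omega(0)=0,
$$

and on the polydiscs

$$
\|f_\omega\|_{X_\omega}\le C\frac{N_f}{\beta}h_*^2v_\omega^2\le C\delta v_\omega^2 .
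$$

Let $B_x$ be a field whose components are even Grassmann polynomials without constant term, with $\|B_x\|_{\{x\}}\le C_1\delta$. Functions of $\varphi+B$ are defined by their Taylor series. Suppose $\varphi$ is within $r/2$ of an admissible field. By Cauchy's inequality, $f_\omega(\varphi+B)$ and its first and second partial derivatives have norms at most

$$
C\delta v_\omega^2(1-4C_1\delta/r)^{-9|X_\omega|}\le C\delta v_\omega^2e^{a|X_\omega|/4}. \tag{7}
$$

Consider the map

$$
B\mapsto-Q^{-1}\big[\nabla S(B)-QB+\nabla f(B)\big]
$$

in the norm $\sup_x\|B_x\|_{\{x\}}$. On the ball of radius $C_1\delta$ its values are at most $C\delta+CC_1^2\delta^2$, and its Lipschitz constant is at most $C(1+C_1)\delta$. For large $C_1$ and small $\delta$ it has a fixed point $B$, which satisfies $\nabla(S+f)(B)=0$.

*Step 3: the shift.* We shift the field only where it is small:

$$
\varphi_x\to\varphi_x+\vartheta_xB_x,\qquad\vartheta_x=\prod_{|y-x|\le1}\chi(|\varphi_y|/r_1). \tag{8}
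$$

Here $r_1\le r/2$ is so small that fields bounded by $3r_1$ satisfy all the constraints. The variables entering any one constraint, or any one term of (1), are mutual neighbors. If one of them is moved, all of them are at most $2r_1$.

For small real $B$, (8) is therefore a diffeomorphism of the integration domain. The change of variables formula holds for each Taylor coefficient in $B$, and hence for our nilpotent $B$. It gives

$$
\langle e^{-\beta f}\rangle_0=e^{-\beta(S+f)(B)}\Big\langle\exp\sum_it_i\Big\rangle_0 . \tag{9}
$$

The local terms $t_i$, with connected supports $X_i$, are of three kinds.

The first kind is $\log[J(\varphi_x+\vartheta_xB_x)/J(\varphi_x)]$, which is $O(\delta)$. The second comes from expanding the logarithm of the Jacobian in closed walks. A walk of $n$ steps contributes at most $(C\delta)^n$.

The third kind has one term for each summand $\mathcal R$ of (1) or of $f$:

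$$
-\beta\big[\mathcal R(\varphi+\vartheta B)-\mathcal R(B)-\nabla\mathcal R(B)\cdot\varphi-\mathcal R^0(\varphi)\big]. \tag{10}
$$

Here $\mathcal R^0=\mathcal R$ for a term of $S$ and $\mathcal R^0=0$ for $f_\omega$. The linear terms sum to zero by stationarity.

Put $|\varphi|_X=\max_{x\in X}|\varphi_x|$. If $|\varphi|_{X_i}\le r_1$, then $\vartheta=1$, and the bracket in (10) is a holomorphic function vanishing to second order at $\varphi=0$. It is $O(\delta)$ for a term of $S$, and at most $C|X_\omega|$ times (7) for $f_\omega$. The Schwarz lemma supplies a further factor $C|\varphi|_{X_i}^2$.

If $|\varphi|_{X_i}>r_1$, the bracket grows at most linearly in $|\varphi|_{X_i}$, with the same coefficients, so the same bound holds. For a term of $S$ this uses the fact that $\mathcal R(\varphi+\vartheta B)-\mathcal R(\varphi)$ vanishes unless all its arguments are at most $2r_1$.

With $u=\sqrt\beta\,\varphi$, all three kinds therefore obey

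$$
\|t_i\|_{X_i}\le\delta_i^2\big(1+|u|_{X_i}^2\big),\qquad\sup_x\sum_{i:\,X_i\ni x}\delta_ie^{a|X_i|/2}\le C\sqrt\delta . \tag{11}
$$

No factor of $\beta$ or $N_f$ remains. We set $t_i=0$ when the field on $X_i$ does not extend to a point of the integration domain. Then (11) holds for all real $u$, and (9) is unchanged.

*Step 4: the cluster expansion.* The law of $u$ is proportional to the Gaussian measure with covariance $Q^{-1}$, multiplied by $\prod_xw_x$, where

$$
w_x=\mathbf 1_x\,J(\varphi_x)\,e^{q_x(u)/2-\beta s_x}.
$$

The indicator $\mathbf 1_x$ imposes the constraints involving only sites within distance 1 of $x$. By (6), $\beta s_x\ge\eta q_x(u)$ for some $\eta>0$. Also $w_x\to1$ uniformly on compact sets as $\beta\to\infty$, and $\beta\ge1/(2\alpha)$. For small $\alpha$ we thus have

$$
|w_x-1|\le\delta\,e^{(1-\eta)q_x/2},\qquad\|e^{t_i}-1\|_{X_i}\le\delta_i\,e^{\delta_i(1+|u|_{X_i}^2)} .
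$$

The second inequality follows from (11) by convexity.

Denote both types of factor by $g_i$, assigning $\delta_i=\delta$ to $w_x-1$. Consider a set $I$ of factors with total support $Y$. Let $M\le Q$ be the sum of the forms $q_x$ for which $w_x-1$ occurs in $I$. Then

$$
\Big\|\prod_{i\in I}g_i\Big\|_Y\le\prod_{i\in I}\delta_i\ \exp\Big[\frac{1-\eta}2\,u\cdot Mu+C\sqrt\delta\sum_{y\in Y}(1+|u_y|^2)\Big]. \tag{12}
$$

Expand $\prod_i(1+g_i)$ and group each set of factors into components connected by overlapping supports. Apply the Brydges–Kennedy forest formula [15] to the covariances between different components. The Gaussian integral becomes a sum of $\prod\zeta(Y)$ over families of disjoint sets $Y$, with

$$
\zeta(Y)=\sum_{I:\,\cup X_i=Y}\ \sum_T\int ds\ \mathbb E_s\Big[\prod_{\{X,X'\}\in T}\Big(\sum_{x\in X,\,y\in X'}\partial_x\cdot Q^{-1}_{xy}\partial_y\Big)\prod_{i\in I}g_i\Big]. \tag{13}
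$$

Here $T$ is a tree on the components of $I$ and $ds$ is a probability measure. The covariance of $\mathbb E_s$ is the entrywise product $s\circ Q^{-1}$, where $s$ is positive semidefinite and equals 1 within each component. The derivatives are transferred to the Gaussian density, so the $g_i$ need not be smooth.

Entrywise multiplication by $s$ preserves positivity and the identity. Thus $c\le s\circ Q^{-1}\le C$. Since $M$ does not connect different components,

$$
M^{1/2}(s\circ Q^{-1})M^{1/2}=s\circ\big(M^{1/2}Q^{-1}M^{1/2}\big)\le1 .
$$

The rank of $M$ is at most $270|I|$. Fix $q>1$ with $q^2(1-\eta)<1$. By Hölder's inequality and Gaussian integration, the $L^q(\mathbb E_s)$ norm of (12) is at most

$$
e^{C\sqrt\delta|Y|}\prod_{i\in I}C\delta_i .
$$

Since $s\circ Q^{-1}\ge c$, the field $u$ contains an independent white noise summand. Integration by parts in this summand turns the derivatives into Hermite polynomials of independent variables. If $n_x$ lines end at $x$, their norm in the dual of $L^q$ is at most $\prod_xC^{n_x}\sqrt{n_x!}$.

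The lines ending at $x$ have distinct other ends $y$, so $\prod_ye^{-c|x-y|}\le C^{n_x}/n_x!$. A fraction of the decay of $Q^{-1}$ therefore cancels the factorials.

Now choose a spanning tree within each component, counting overlaps as lines of length zero. The norm of (13) is bounded by a sum over trees on $I$, with vertex weights $C\delta_ie^{C\sqrt\delta|X_i|}$ and line weights $C\sum_{x\in X_i,\,y\in X_j}e^{-c|x-y|}$. Sum inward from the leaves. By (11), the branches attached to a vertex $i$ sum inductively to at most $e^{C\sqrt\delta|X_i|}$. Part of the exponential decay is left over, so for some $a'>0$ independent of $\delta$,

$$
\sup_x\sum_{Y\ni x}\|\zeta(Y)\|_Y\,e^{a'(|Y|+{\rm diam}\,Y)}\le C\sqrt\delta\le a' .
$$

This is the Kotecký–Preiss condition [16]. The $\zeta(Y)$ commute and the norms are submultiplicative. Hence the Mayer series for the logarithm converges absolutely and has the form $\sum_YW_Y$, with

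$$
\sup_x\sum_{Y\ni x}\|W_Y\|_Y\,e^{a'{\rm diam}\,Y}\le a' .
$$

Normalizing $\langle\cdot\rangle_0$ removes its constant term.

*Step 5: counting flavors.* By (9), $\mathcal W$ has two parts. Measure each by summing its kernels over all arguments, with weight $h_*^n(1+{\rm diam}\,\xi)^2$. The part $-\beta(S+f)(B)$ has size at most $C\beta L^3$ and begins at degree four. The part $\sum_YW_Y$ has size at most $CL^3$ and begins at degree two.

The polynomial $\mathcal W$ is invariant under translations and under permutations within each set of flavors. Fixing $\xi_1$, as in (5), thus gains a factor $1/(N_fL^3)$. For $h\le h_*$,

$$
\|\mathcal W\|_{h,1}\le\frac C{N_f}\Big[\beta\Big(\frac h{h_*}\Big)^4+\Big(\frac h{h_*}\Big)^2\Big]\le C\alpha\Big(\frac{h^4}{\delta^2}+\frac{h^2}{\delta}\Big).\qquad∎
$$

## 4 The Gap Equation

We now integrate out the quarks one momentum shell at a time, and obtain an exact recursion for their mass. Matrix formulas are written for the first $N_f$ flavors. For a translation invariant kernel put

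$$
|\Pi|_\ell=\sum_y\|\Pi(y)\|(1+|y|/\ell)^2 .
$$

This norm is submultiplicative and bounds the symbol $\Pi(p)=\sum_{|y|<L/2}\Pi(y)e^{ip\cdot y}$. A smooth compactly supported function of $\ell p$ has norm bounded uniformly in $\ell$ and $L$.

Let $\mathbb E_\Delta$ denote Grassmann Gaussian convolution with covariance $\Delta$. We use the following standard estimate [17].

**Lemma 3.** *There is a numerical constant $c_1$ with the following property. Suppose $L^{-3}\sum_p\|\Delta(p)\|\le h^2$. Suppose $F$ is even, has no constant term, and satisfies $c_1|\Delta|_\ell h^{-2}\|F\|_{3h,\ell}\le\frac12$. Then $W=\log\mathbb E_\Delta e^F$ is holomorphic in $F$ and $\Delta$, and*

$$
\|W\|_{h,\ell}\le2\|F\|_{3h,\ell},\qquad|W(0)|\le CN_fL^3\|F\|_{3h,\ell}.
$$

The first hypothesis makes $h$ a Gram constant for $\Delta$. The tree expansion of [17] then bounds the term of order $k$ in $F$ by $(c_1|\Delta|_\ell h^{-2})^{k-1}\|F\|_{3h,\ell}^k$. Our weights can be included because the diameter of the external points is at most the sum of the vertex diameters and the tree line lengths. The constant term has one additional free index.

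Put $b=10^5$ and $\ell_j=b^j$. Let $\chi_0=1$ and $\chi_j(p)=\chi(\ell_j|p|)$ for $j\ge1$. Let $n$ be the largest integer with $\ell_n\le L/6$, and take $L_0\ge6b$. The smallest momentum $p_*=\frac\pi L(1,1,1)$ then satisfies $c/\ell_n\le|p_*|\le1/\ell_n$.

Write $\mathcal W=-\bar\psi\Pi_0\psi+F_0$ and define recursively

$$
P_j=K_m+\sum_{i\le j}\chi_i\Pi_i,\qquad\Gamma_j=\chi_jP_j^{-1},\qquad\Delta_j=(\chi_j-\chi_{j+1})P_j^{-1},
$$

$$
\log\mathbb E_{\Delta_j}e^{F_j}=E_{j+1}-\bar\psi\Pi_{j+1}\psi+F_{j+1}. \tag{14}
$$

Each $E_j$ is a constant and each $F_j$ begins at degree four. Absorbing $\Pi_{j+1}$ into the remaining covariance $\chi_{j+1}P_j^{-1}$ turns it into $\Gamma_{j+1}$ and produces the factor $\det(P_j^{-1}P_{j+1})$. If we stop at scale $k$ and integrate all remaining modes at once, we obtain

$$
Z(m)=Z_0\,\det P_k\ e^{E_1+\dots+E_k+E_*},\qquad E_*=\log\mathbb E_{\Gamma_k}e^{F_k}\big|_{\Psi=0}. \tag{15}
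$$

Here $Z_0$ is the partition function without quarks, and the determinant includes all flavors.

The recursion preserves the linear symmetries of $\mathcal W$. These include cubic rotations, constant color rotations, $U(N_f)\times U(N_f)$, and inversion combined with exchange of the two sets of flavors. For real $m$ it also preserves complex conjugation combined with $\sigma_2\tau_2$ and the same exchange. Therefore

$$
\Pi_i(p)=\nu_i+\tfrac i2z_i\,\sigma\cdot p+\text{higher powers of }p,
$$

with scalars $\nu_i,z_i$ which are real for real $m$. The running mass is

$$
\mu_j=m+\nu_0+\dots+\nu_j . \tag{16}
$$

Equations (14) and (16) take the place of the gap equation. The symmetries just listed do not force $\nu_i$ to vanish at $m=0$.

We will propagate the bounds

$$
\|F_i\|_{3\gamma/\ell_i,\,\ell_i}\le\frac{\varepsilon_i}{\ell_i^3},\qquad|\Pi_i|_{\ell_i}\le\frac{C\varepsilon_i}{\ell_i},\qquad|E_i|\le\frac{CN_fL^3\varepsilon_i}{\ell_i^3},\qquad\varepsilon_i=C_0\alpha\,\ell_i^{-1/2}. \tag{17}
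$$

The numerical constant $\gamma$ is chosen below. Proposition 2 then fixes $C_0$ so that (17) holds at $i=0$, with $E_0=0$. The constant $\alpha_0$ is chosen last.

**Lemma 4.** *There are numerical constants $0<\kappa'<\kappa\le1/(8b)$ and $C_2$ such that the following hold for small $\alpha$, provided (17) holds for $i\le j\le n$. The mass $m$ may be complex.*

*(a) If $|\mu_j|\le4\kappa/\ell_j$, then $|\Delta_j|_{\ell_j}\le C_2\ell_j$.*

*(b) Let $\bar\mu$ be real, with $|\bar\mu|\le1/(2\ell_j)$ and $|\mu_j-\bar\mu|\le2\kappa'/\ell_j$. If $j=n$ or $|\bar\mu|\ge\kappa/(b\ell_j)$, then $|\Gamma_j|_{\ell_j}\le C_2\ell_j$.*

*Proof.* Since $K_\mu=K_0+\mu(1-K_0)$,

$$
P_j-K_{\mu_j}=\sum_{i\le j}(\chi_i\Pi_i-\nu_i)+(\mu_j-m)K_0 .
$$

We have $\|\Pi_i(p)-\nu_i\|\le C\varepsilon_i|p|$, $\ 1-\chi_i\le\ell_i|p|$ and $|\mu_j-m|\le C\alpha$. Hence

$$
\|P_j(p)-K_{\mu_j}(p)\|\le C\alpha|p| . \tag{18}
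$$

In particular $P_j$ is invertible at all allowed momenta when $m$ is small and real, as (15) requires.

Let $\tilde\chi_0=1$ and $\tilde\chi_j=\chi(\ell_j|p|/2)$ for $j\ge1$. Then

$$
|\tilde\chi_j(e^{ip\cdot y}-1)|_{\ell_j}\le C\frac{|y|}{\ell_j}\Big(1+\frac{|y|}{\ell_j}\Big)\le C\frac{\ell_i}{\ell_j}\Big(1+\frac{|y|}{\ell_i}\Big)^2\qquad(i\le j).
$$

For $i<j$, $\chi_i=1$ on the support of $\tilde\chi_j$, so $|\tilde\chi_j(\chi_i\Pi_i-\nu_i)|_{\ell_j}\le C\varepsilon_i/\ell_j$. For $i=j$ this bound is immediate. Since also $|\tilde\chi_jK_0|_{\ell_j}\le C/\ell_j$, we obtain

$$
|\tilde\chi_j(P_j-K_{\bar\mu})|_{\ell_j}\le C\alpha/\ell_j+C'|\mu_j-\bar\mu|,
$$

with a numerical $C'$.

Take $\bar\mu=0$ in case (a). In both cases $|p|+|\bar\mu|\ge c/\ell_j$ at all allowed momenta in the support of the covariance. There $K_{\bar\mu}^{-1}$ agrees with a smooth symbol of norm at most $C''\ell_j$. The constant $C''$ is numerical in case (a) and depends only on $\kappa$ in case (b). The Neumann series for $P_j^{-1}$ converges with ratio at most $\frac12$ if we choose first $\kappa$, then $\kappa'$, and then $\alpha$ small. ∎

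Both covariances are supported on at most $CL^3/\ell_j^3$ momenta. Lemma 3 therefore applies to them with $h=\gamma/\ell_j$, for a numerical $\gamma$. Its expansion parameter is $O(\varepsilon_j)$.

In case (a), the output of (14) has norm at most $2\varepsilon_j\ell_j^{-3}$. This gives the bounds (17) on $\Pi_{j+1}$ and $E_{j+1}$. Because $F_{j+1}$ begins at degree four,

$$
\|F_{j+1}\|_{3\gamma/\ell_{j+1},\,\ell_{j+1}}\le2\Big(\frac3b\Big)^4\frac{\varepsilon_j}{\ell_j^3}=\frac{162}{b}\,\frac{\varepsilon_j}{\ell_{j+1}^3}\le\frac{\varepsilon_{j+1}}{\ell_{j+1}^3}.
$$

So the recursion can be continued in case (a). In case (b) it can be stopped at $k=j$, and $E_*$ obeys the same bound as $E_k$.

**Lemma 5.** *Let $m$ be real, and suppose the recursion can be continued to $k$ and stopped there. If $j\le k$, $\chi_j(p)=1$ and $\|P_j(p)^{-1}\|\le C\ell_j$, then*

$$
G(p)^{-1}=P_j(p)+O(\varepsilon_j/\ell_j).
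$$

*Proof.* Let $-\bar\psi\mathcal T_i\psi$ be the quadratic part of $\log\mathbb E_{\Gamma_i}e^{F_i}$. The mode $p$ is not integrated in the first $j$ steps. Gaussian integration by parts therefore gives, at this momentum,

$$
G=P_j^{-1}-P_j^{-1}\mathcal T_jP_j^{-1}.
$$

Completing the square when $\Pi_{i+1}$ is absorbed gives

$$
\mathcal T_i=\big(\Pi_{i+1}+P_iP_{i+1}^{-1}\mathcal T_{i+1}\big)P_{i+1}^{-1}P_i .
$$

For $i\ge j$ we have $P_i-P_j=O(\varepsilon_j/\ell_j)$, so $\|P_i^{-1}\|\le C\ell_j$. Both ratios of $P_i$ and $P_{i+1}$ are then $1+O(\varepsilon_i)$. By Lemma 3, $\mathcal T_k=O(\varepsilon_k/\ell_k)$. Iterating downward gives $\mathcal T_j=O(\varepsilon_j/\ell_j)$, and the claim follows. ∎

We can now show that no mass is generated.

**Lemma 6.** *For small $\alpha$ and every $j\le n$, the quantities $F_i,\Pi_i,E_i$ with $i\le j$ are holomorphic and satisfy (17) on the disc $|m|\le2\kappa/\ell_j$. On this disc,*

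$$
|\mu_j(m)-m|\le C\alpha/\ell_j . \tag{19}
$$

*Proof.* First take $m=0$. Let $k$ be the first index with $|\mu_k|>\kappa/\ell_k$, or $k=n$ if there is none up to $n$. Since $\mu_0=O(\alpha)$, we have $k\ge1$ and

$$
|\mu_k|\le(b\kappa+C\alpha)/\ell_k\le1/(2\ell_k).
$$

By Lemma 4(a) the recursion reaches $k$. By Lemma 4(b), with $\bar\mu=\mu_k$, it can be stopped there. Moreover $\chi_k(p_*)=1$, so $\|P_k(p_*)^{-1}\|\le C_2\ell_k$. Lemma 5 and (18) give

$$
\mathcal K:=G(p_*)^{-1}=K_{\mu_k}(p_*)+O(\alpha/\ell_k).
$$

The Ward identity (4) says that

$$
\mathcal K+\mathcal K^\dagger-2\mathcal K\mathcal K^\dagger=0 . \tag{20}
$$

On the other hand, if $e^{\pm i\theta}$ are the eigenvalues of the free $V(p_*)$, then for real $\mu$

$$
K_\mu+K_\mu^\dagger-2K_\mu K_\mu^\dagger=2\mu(1-\mu)\sin^2(\theta/2).
$$

Here $\sin^2(\theta/2)\ge\frac12$ because $p_*$ is small. Comparing the two identities gives $|\mu_k|\le C\alpha/\ell_k$.

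For small $\alpha$ this is less than $\kappa/\ell_k$. The threshold is therefore never crossed, and $k=n$. Summing (16) backward gives

$$
|\mu_j(0)|\le|\mu_n(0)|+\sum_{j<i\le n}|\nu_i(0)|\le C\alpha/\ell_j .
$$

For complex $m$ we use induction on $j$. If the assertions about (17) hold up to $j$, the Schwarz lemma gives $|\nu_i(m)-\nu_i(0)|\le C\varepsilon_i|m|$ for $i\le j$. Together with the bound on $\mu_j(0)$ this proves (19). Hence $|\mu_j|\le4\kappa/\ell_j$ on the disc, and Lemma 4(a) provides the next step. ∎

*Proof of the Theorem.* Take $m_0=\kappa$. Given $m\in[0,m_0]$, let $k$ be the largest index up to $n$ with $m\le\kappa/\ell_k$. By (19), Lemma 4(b) applies with $\bar\mu=m$ throughout the complex disc of radius $\kappa'/\ell_k$ about $m$. Thus (15) holds, with the same $k$, on a real interval about $m$.

For an allowed $p$, let $j$ be the largest index up to $k$ with $\chi_j(p)=1$. The definitions of $j$, $k$ and $n$ give

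$$
c/\ell_j\le|p|+m\le C/\ell_j . \tag{21}
$$

*Part (ii).* By (18) and (19), $P_j(p)=K_m(p)+O(\alpha/\ell_j)$. By (21) its inverse is $O(\ell_j)$. Lemma 5 now gives (ii).

*Part (i).* Since $\chi_i(p)=0$ for $j+2\le i\le k$, the matrix $P_k(p)$ is holomorphic in the mass on a disc of radius $c/\ell_j$ about $m$. On this disc $K_m^{-1}P_k=1+O(\alpha)$. Apply Cauchy's inequality to its logarithm, to each $E_i$, and to $E_*$. Equation (15) gives

$$
\frac1{N_fL^3}\Big|\partial_m^2\log\frac{Z(m)}{\det K_m}\Big|\le\frac{C\alpha}{L^3}\sum_p\frac1{|p|^2}+C\sum_{i\le k}\frac{\varepsilon_i}{\ell_i}\le C\alpha .
$$

By (3), $\Sigma(0)=\Sigma_0(0)=0$ at finite $L$. Integrating from $0$ to $m$ proves (i).

*Part (iii).* The weight in $|\cdot|_\ell$ controls two derivatives in $p$, and Lemma 6 controls derivatives in $m$. Thus for $i\le j$,

$$
\Pi_i(p)=\nu_i(0)+\nu_i'(0)\,m+\tfrac i2z_i(0)\,\sigma\cdot p+O\big(\varepsilon_i\ell_i(|p|+m)^2\big),
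$$

with $\nu_i'(0)$ and $z_i(0)$ of order $\varepsilon_i$. Define

$$
z=1+\sum_{i\le n}z_i(0),\qquad z'=1+\sum_{i\le n}\nu_i'(0).
$$

We have $\sum_{i\le j}\varepsilon_i\ell_i=O(\ell_j^{1/2})$ and $\sum_{i>j}\varepsilon_i=O(\ell_j^{-1/2})$. Lemma 5 and (21) then give

$$
G(p)^{-1}=\mu_j(0)+\tfrac i2z\,\sigma\cdot p+z'm+O(\ell_j^{-3/2}). \tag{22}
$$

At $m=0$ and $p=p_*$ we have $j=n$. By (20) and part (ii), the Hermitian part of the left side of (22) is then $O(\ell_n^{-2})$. Hence $\mu_n(0)=O(\ell_n^{-3/2})$. Summing (16) backward once more gives $\mu_j(0)=O(\ell_j^{-3/2})$ for all $j$, and (22) becomes (iii). ∎

## 5 The Sphaleron and Quark Zero Modes

The theorem raises three questions. Does the lattice model contain the level crossing used in [1]? Why does the dilute gas give a different answer? What remains open? The remarks in this section are interpretive, and the proof does not depend on them.

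The phase of $\det V$ reproduces the Chern–Simons term on smooth fields [9, 18], so it winds along the non-contractible loop through the sphaleron. Whenever it winds, an eigenvalue of $V$ passes through $-1$, and $D_0$ has an exact zero mode. The regularization therefore does not lift the zero modes. The configurations carrying them lie in the large field region of Section 3, and all their effects are included in $\mathcal W$.

As for the second question, the gap equation of [1] has the form $K=\mathcal AK^{2N_f-1}$, where $K$ is the amplitude of the mass. The coefficient $\mathcal A$ contains $e^{-S_s}$, and the sphaleron action $S_s$ is proportional to $v/g$. For $N_f=1$ there is no nonzero solution at weak coupling. For $N_f\ge2$ there is one, but the packing fraction which [1] assigns to it is

$$
\big[J_s\,e^{-S_s}(C_sd)^{N_f}\big]^{-1/(N_f-1)} .
$$

Here $J_s$ is a bosonic prefactor, $C_s$ an integral of the zero mode, and $d$ a normalized fermion determinant. The last two are computed in the classical background, which in units of $gv$ depends only on $M_H/M_W$. They cannot compensate the exponential. The packing fraction thus grows as $e^{S_s/(N_f-1)}$, and the nonzero solution lies outside the dilute regime in which the equation was derived.

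The zero mode also differs from that of an instanton. No index theorem holds it at zero, and its eigenvalue $\lambda$ changes sign along the unstable direction. If $w(\lambda)$ is the remaining weight along that direction, a single sphaleron contributes to the condensate an amount of the form

$$
\int d\lambda\ w(\lambda)\,(\lambda^2+m^2)^{N_f}\,\frac m{\lambda^2+m^2}.
$$

For $N_f=0$ this tends to $\pi w(0)$ as $m\to0$, in agreement with the rare region picture of [3]. For $N_f\ge1$ it is $O(m)$. The theorem shows that the interactions among all configurations do not change this order.

Finally, we have not computed $\alpha_0$, and our bounds are not uniform as $M_W$ and $M_H$ tend to zero in lattice units. We therefore do not construct the continuum limit. The theorem covers $N_f\to\infty$ at fixed small $\alpha$, but not at fixed $g/v$, where $\alpha$ becomes large. It also leaves out odd numbers of two-component flavors, where parity is anomalous, and theories in which part of the color group remains unbroken.

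## 6 Conclusions

We have replaced the sphaleron gap equation by an exact and convergent calculation in the lattice $SU(2)$ Higgs model with overlap quarks. For every $N_f\ge1$, chiral symmetry is unbroken once $v/g$ exceeds $N_f$ times a constant depending only on the boson masses in lattice units. The condensate and the quark propagator then differ from their free values by a relative amount $O(N_fg/v)$, uniformly in the volume and down to zero quark mass. Sphalerons contribute to the finite renormalization of the quarks, but at weak coupling they do not give them a mass.
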